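\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\underline}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[Bordered minors and the Kashiwara--Vergne list]{Bordered Minors and the Kashiwara--Vergne List. Generically or at Roots of Unity}
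\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the quantized Kashiwara--Vergne list to every non-zero $q$ in every field, and to all signatures $u(m,n)$. The $q$-Fock space of level $r$ has a canonical filtration whose layers are the modules of the list, tensored with dual Weyl modules of ${\mathcal U}_q(gl_r)$. Each module of the list is a quotient of a generalized Verma module, and we give a basis and defining relations for it. The relations are bordered quantum minors.

For generic $q$ one missing ${\mathfrak k}$-type generates all relations. This can fail at roots of unity. If $\ell$ is the quantum characteristic, it holds for the whole list if and only if $\ell>\min\{r,m-1,n-1,m+n-r-2\}$. We also determine exactly when the filtration splits and when the modules are irreducible.
\end{abstract}

\maketitle

\section{Introduction}

The vacuum $v$ of a $q$-oscillator satisfies
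\begin{equation}
B(B^\dagger)^kv=[k]\,(B^\dagger)^{k-1}v,\qquad [k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}.
\end{equation}
The known decompositions of the $q$-harmonic representation depend on dividing by these numbers. Here we do without that. Throughout, $\Bbbk$ is any field, $q\in\Bbbk^\times$, and $\ell$ is the least $k\geq1$ with $[k]=0$. If there is none, then $\ell=\infty$.

\medskip

Kashiwara and Vergne \cite{KV} decomposed the Fock space of level $r$ under the commuting actions of $u(m,n)$ and $u(r)$. The summands are labelled by the set $\Sigma$ of weights
\begin{equation}\label{xi}
\xi=(\alpha_1,\dots,\alpha_a,0,\dots,0,-\beta_b,\dots,-\beta_1)\in{\mathbb Z}^r,
\end{equation}
where $\alpha,\beta$ are partitions with exactly $a\leq m$ and $b\leq n$ parts. We always set
\begin{equation}
d=r+1-a-b\geq1 .
\end{equation}
Using the oscillators of Hayashi \cite{Hay}, Jakobsen \cite[Theorem~6.2]{J} obtained the same list for ${\mathcal U}_q(u(n,n))$ when $q\in{\mathbb C}$ is not a root of unity. For $q=1$ he also described each module of the list by the ${\mathfrak k}$-type that it is missing. This type has order $d$, and by \cite{DES,EJ} it generates all relations of the module.

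\medskip

The smallest example in which something new happens is $m=n=3$, $r=2$, $\xi=(1,-1)$. The module has nine generators $x_iy_j$ over the algebra of a quantum $3\times3$ matrix $w$. Arrange them in the bordered matrix
\begin{equation}
\begin{pmatrix}0&y\\x&w\end{pmatrix}.
\end{equation}
The missing type consists of the nine $3\times3$ minors which contain the border. The full $4\times4$ determinant is a relation too, but expanding it along the entries of $w$ gives only $[2]$ times the determinant in terms of the nine minors. Now evaluate by $x_iy_j\mapsto\delta_{ij}$ and $w_{ij}\mapsto\delta_{ij}$. The nine minors go to $0$ or $1+q^2$, and the determinant goes to $1+q^2+q^4$. So for $q^2=-1$ the determinant is an independent relation.

\medskip

In general, let $m,n,r\geq1$, and let $\cF$ be the $q$-Fock space. It carries commuting actions of a form $\bU$ of ${\mathcal U}_q(gl_{m+n})$ and of Lusztig's form $\bU_r$ of ${\mathcal U}_q(gl_r)$. Let $\Theta(\xi)$ be the $\bU$-module of $\bU_r$-highest weight vectors of weight $\xi$, and let $\nabla(\xi)$ be the dual Weyl module of $\bU_r$. The following hold for all $\Bbbk$ and $q$.

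\medskip

\noindent{\bf Theorem~\ref{list}.} {\em The bimodule $\cF$ has a canonical filtration with
$$\operatorname{gr}\cF\simeq\bigoplus_{\xi\in\Sigma}\Theta(\xi)\otimes\nabla(\xi).$$
Each $\Theta(\xi)$ is a quotient of a generalized Verma module $M(\xi)$. It has a basis of products of quantum minors, indexed independently of $\Bbbk$ and $q$.}

\medskip

Let $\cR_k\subset M(\xi)$ be the space of bordered minors of order $k$ in $w$ (Definition~\ref{bord}). Call $k$ {\em critical} if $d\leq k\leq d+\min\{a,b\}$ and the Gaussian binomials $\qb{k}{u}$ vanish for all $d\leq u<k$. In particular $d$ is critical.

\medskip

\noindent{\bf Theorems~\ref{pres} and \ref{range}.} {\em The kernel of $M(\xi)\to\Theta(\xi)$ is generated by the $\cR_k$ with $k$ critical. It is generated by $\cR_d$ alone for every $\xi\in\Sigma$ if and only if
$$\ell>\min\{r,\ m-1,\ n-1,\ m+n-r-2\}.$$}

\noindent{\bf Theorem~\ref{full}.} {\em The filtration splits if and only if $\ell=\infty$ or $r=1$. The module $\Theta(\xi)$ is irreducible if and only if $\ell=\infty$. It is unitarizable for all real $q\neq0$.}

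\medskip

For $\ell=\infty$ and $m=n$ these statements contain the decomposition in \cite{J}, together with the quantized form of its description by missing types. When the entries of $\xi$ lie in $\{0,\pm1\}$, none of the non-zero critical families can be omitted. For other weights some of them can be redundant, and we do not determine a minimal list for each individual $\xi$; see Remark~\ref{open}.

\medskip

We mention the closest earlier work. For $q$ an indeterminate, Kwon and Lee \cite{KL} treat $m\neq n$, and Bae and Kwon \cite{BK} treat the other dual pairs. For $q=1$ in characteristic $0$, generators of the covariants are given in \cite{Sh}. Standard monomial bases for that case are due to Jackson \cite{Jac} and to Howe, Lee and Wang \cite{HLW}; see also \cite{EH}. Our method of matching leading monomials with interlacing patterns is taken from this theory. For arbitrary $q$ and $\Bbbk$, the cases known to us are the compact case $n=0$ \cite{HH,PW} and the case $\xi=0$. The latter is due to Goodearl, Lenagan and Rigal \cite{GL,GLR}, and for $q=1$ to De Concini and Procesi \cite{DP}. The filtration itself is an application of Donkin's canonical filtration \cite{Do}. The main new points are the generators and relations of its layers, and their exact range of stability. Hashimoto \cite{Has} found that higher syzygies of determinantal ideals depend on the characteristic. For the modules $\Theta(\xi)$, this dependence appears already in the defining relations.

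\medskip

The remaining sections are \S2: The quantized matrix and enveloping algebras, \S3: The $q$-harmonic representation, \S4: The Kashiwara--Vergne list for arbitrary $q$, \S5: The missing ${\mathfrak k}$-types, and \S6: The full decomposition and its range.

\section{The quantized matrix and enveloping algebras}

\subsection{Quantum minors}
We recall standard facts from \cite{NYM,PW}. They are identities over ${\mathbb Z}[q^{\pm1}]$. The algebra $\cO(c,e)$ has generators $z_{ij}$, $i\leq c$, $j\leq e$, and, for $i<k$ and $j<l$, relations
\begin{equation}\label{frt}
\begin{gathered}
z_{ij}z_{il}=qz_{il}z_{ij},\qquad z_{ij}z_{kj}=qz_{kj}z_{ij},\qquad z_{il}z_{kj}=z_{kj}z_{il},\\
z_{ij}z_{kl}-z_{kl}z_{ij}=(q-q^{-1})z_{il}z_{kj}.
\end{gathered}
\end{equation}
Let $z^P$ be the product of the $z_{ij}^{P_{ij}}$ taken row by row, with both indices decreasing. Taking it column by column gives the same element. These monomials form a basis, and so do the monomials in the reverse order. Any choice of rows and columns generates a smaller algebra of the same kind.

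Write $\un c=\{1,\dots,c\}$, and for finite sets of integers put
$$\inv(S,T)=\#\{(s,t)\in S\times T\mid s>t\},\qquad \eps(S,T)=(-q)^{\inv(S,T)}.$$
The quantum minor with rows $I=\{i_1<\dots<i_k\}$ and columns $J=\{j_1<\dots<j_k\}$ is $[I|J]=\sum_\sigma(-q)^{\inv\sigma}z_{i_1j_{\sigma(1)}}\cdots z_{i_kj_{\sigma(k)}}$. A subscript will indicate the matrix when needed. The Laplace expansion reads
\begin{equation}\label{lap}
\sum_{J=J_1\sqcup J_2}\eps(J_1,J_2)[I_1|J_1][I_2|J_2]=
\begin{cases}\eps(I_1,I_2)[I_1\cup I_2|J]&\text{if }I_1\cap I_2=\emptyset,\\0&\text{otherwise.}\end{cases}
\end{equation}
Transposition preserves the relations and the minors, so (\ref{lap}) also holds with rows and columns interchanged. Matrix multiplication defines algebra homomorphisms $\cO(c,e)\to\cO(c,f)\otimes\cO(f,e)$, under which $[I|J]\mapsto\sum_K[I|K]\otimes[K|J]$.

\subsection{Good filtrations}
Let $\bU_c$ be Lusztig's divided power form of ${\mathcal U}_q(gl_c)$ over $\Bbbk$. All modules are graded by weights, and submodules and homomorphisms respect the grading. A {\em highest weight vector} is a weight vector killed by all $E_i^{(k)}$, $k\geq1$. The co-product is
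\begin{equation}\label{cop}
\Delta E=E\otimes1+K\otimes E,\qquad \Delta F=F\otimes K^{-1}+1\otimes F,\qquad\Delta K=K\otimes K.
\end{equation}
The algebra $\cO(c,e)$ is a module algebra for $\bU_c$. Here $z_{ij}$ has weight $\epsilon_i$, and $E_iz_{i+1,j}=z_{ij}$, $F_iz_{ij}=z_{i+1,j}$, while $E_i,F_i$ kill the other generators. There is a commuting action of $\bU_e$ on the column indices. Within one column,
\begin{equation}\label{rank1}
E_i(z_{i+1}^sz_i^t)=[s]z_{i+1}^{s-1}z_i^{t+1},\qquad F_i(z_{i+1}^sz_i^t)=[t]z_{i+1}^{s+1}z_i^{t-1}.
\end{equation}

A filtration of a $\bU_r$-module is {\em good} if its factors are dual Weyl modules $\nabla(\xi)$. We use the following facts about finite-dimensional $\bU_r$-modules. For them see \cite{APW,Do}; for the tensor product theorem see \cite[27.3]{Lu}, \cite{Kan} and \cite[\S7.4]{LTV}.
\begin{itemize}
\item[(G1)] The degree $c$ part of $\cO(1,r)$ is $\nabla(c\epsilon_1)$. A tensor product of modules with good filtrations has a good filtration.
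\item[(G2)] $\nabla(\xi)$ has Weyl's character and only scalar endomorphisms, and each of its non-zero submodules has the weight $\xi$. A highest weight vector of weight $\xi$ generates a module whose weights are among those of $\nabla(\xi)$. Also $\operatorname{Ext}^1(\nabla(\xi),\nabla(\eta))=0$ unless $\xi>\eta$.
\item[(G3)] If $\ell=\infty$, all modules are completely reducible and the $\nabla(\xi)$ are irreducible.
\end{itemize}

\section{The $q$-harmonic representation}

\subsection{The oscillators}
The Fock space of level one has a basis indexed by occupation numbers $c_1,\dots,c_m,c'_1,\dots,c'_n\in{\mathbb N}_0$. The operator $B_i^\dagger$ raises $c_i$ by one, $B_i$ lowers it with the factor $[c_i]$, and $L_i$ multiplies by $q^{c_i}$. Primed operators act in the same way on the $c'_j$. Set
\begin{equation}
\begin{aligned}
E_i&=B_i^\dagger B_{i+1},&F_i&=B_{i+1}^\dagger B_i,&K_i&=L_iL_{i+1}^{-1}\qquad(1\leq i<m),\\
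E_0&=-B_1B'_1,&F_0&=B_1^\dagger B_1^{\prime\dagger},&K_0&=(qL_1L'_1)^{-1},
\end{aligned}
\end{equation}
and define $E'_j,F'_j,K'_j$ ($1\leq j<n$) as in the first line. For $q$ an indeterminate this is a representation of ${\mathcal U}_q(gl_{m+n})$ \cite[\S5.1]{J}, \cite[\S2]{KL}. The index $0$ belongs to the non-compact simple root; the other simple roots are called compact. The $q$-Fock space $\cF$ of level $r$ is the $r$th tensor power, formed with (\ref{cop}). If ${\mathbf c},{\mathbf c}'$ are the total occupation numbers of a basis vector, its weight is
$$(-r-c_m,\dots,-r-c_1,c'_1,\dots,c'_n).$$
We refer to this weight simply as $({\mathbf c},{\mathbf c}')$.

At level one, the divided powers of all the $E$'s and of the compact $F$'s have matrix entries in ${\mathbb Z}[q^{\pm1}]$. By the co-product formula for divided powers, the same is true at level $r$. So they can be specialized to any $q\in\Bbbk^\times$.

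\begin{Def}
$\bU$ is the algebra of operators on $\cF$ generated by these divided powers, by $F_0$, and by the Cartan part, which we take to include the projections onto the weight spaces.
\end{Def}

The divided powers of $F_0$ have to be left out, since they are not integral on $\cF$. Thus $\bU$ is a parabolic version of the mixed quantum group of \cite{Ga}.

\subsection{The matrix model}
Let $X=\cO(m,r)$, $Y=\cO(r,n)$ and $\cA=\cO(m,n)$, with generators $x_{is}$, $y_{sj}$ and $w_{ij}$. Number the tensor factors of $\cF$ by $r,\dots,1$ from left to right. Identify the basis vector having occupation numbers $P_{is},Q_{sj}$ in factor $s$ with $q^{-\sum(s-1)Q_{sj}}x^Py^Q$. Then $\cF=X\otimes Y$ is an algebra, in which $X$ and $Y$ commute. It is a right $\cA$-module through the homomorphism
$$\delta:\cA\to\cF,\qquad\delta(w_{ij})=\sum_sx_{is}y_{sj}.$$

Let $\bU_r$, with generators ${\mathsf E}_s,{\mathsf F}_s$, act on the column indices of $X$. Let it act on the opposite algebra $Y^{op}$ as on a module algebra, with $y_{sj}$ of weight $-\epsilon_s$ and
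$${\mathsf E}_sy_{sj}=-q^{-1}y_{s+1,j},\qquad{\mathsf F}_sy_{s+1,j}=-qy_{sj}.$$
This is well defined: reversing both index sets turns $Y^{op}$ into $\cO(r,n)$, and after rescaling the generators the action is that of \S2.2. Finally $\bU_r$ acts on $X\otimes Y^{op}$ by (\ref{cop}). If $X^{(i)}$ is generated by row $i$ of $x$, and $Y^{(j)}$ by column $j$ of $y$, then as a $\bU_r$-module
\begin{equation}\label{tens}
\cF=X^{(m)}\otimes\dots\otimes X^{(1)}\otimes Y^{(1)}\otimes\dots\otimes Y^{(n)}.
\end{equation}

\begin{Prop}\label{model}
The compact generators of $\bU$ act as $\bU_m$ on the rows of $x$ and as $\bU_n$ on the columns of $y$. Right multiplication $W_{ij}$ by $\delta(w_{ij})$ is a polynomial in the $F$'s. The actions of $\bU$ and $\bU_r$ commute.
\end{Prop}

\begin{proof}
It suffices to treat an indeterminate $q$ and then specialize. The first claim is (\ref{rank1}). From (\ref{cop}) we get
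\begin{align*}
F_0(x^Py^Q)&=\sum_sq^{\sum_{t<s}(P_{1t}+Q_{t1})}x^{P+e_{1s}}y^{Q+e_{s1}},\\
E_0(x^Py^Q)&=-\sum_sq^{2s-1-r-\sum_{t>s}(P_{1t}+Q_{t1})}[P_{1s}][Q_{s1}]\,x^{P-e_{1s}}y^{Q-e_{s1}}.
\end{align*}
By (\ref{frt}) the first formula says that $F_0=W_{11}$. The module algebra property gives
$$W_{i+1,j}=F_iW_{ij}-q^{-1}W_{ij}F_i,\qquad W_{i,j+1}=F'_jW_{ij}-q^{-1}W_{ij}F'_j,$$
and the second claim follows.

The compact generators commute with $\bU_r$, since they act on the other index. The element $\sum_sx_{1s}\otimes y_{s1}$ is $\bU_r$-invariant, by direct substitution in (\ref{cop}). The operator $F_0$ inserts it in the middle of (\ref{tens}) and multiplies, so $F_0$ commutes with $\bU_r$. The operator $E_0$ acts on $X^{(1)}\otimes Y^{(1)}$. Dropping the index $1$, it is the tensor product of the maps
$$x^P\mapsto\sum_sq^{-\sum_{t>s}P_t}[P_s]\,x^{P-e_s}\otimes x_s,\qquad y^Q\mapsto\sum_sq^{-\sum_{t>s}Q_t}[Q_s]\,y_s\otimes y^{Q-e_s},$$
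followed by the pairing $x_s\otimes y_t\mapsto-\delta_{st}q^{2s-1-r}$. The two maps are $\bU_r$-linear, being the action of $E_1$ on the second row of $\cO(2,r)$ and of $E'_1$ on the second column of $\cO(r,2)$. The pairing kills ${\mathsf E}_s(x_{s+1}\otimes y_s)$ and ${\mathsf F}_s(x_s\otimes y_{s+1})$, so it is invariant.
\end{proof}

\subsection{Leading monomials}\label{order}
Order the monomials $x^Py^Q$ lexicographically, with the variables ranked as follows:
$$x_{11}>x_{12}>\dots>x_{1r}>x_{21}>\dots>x_{mr}>y_{rn}>y_{r-1,n}>\dots>y_{1n}>y_{r,n-1}>\dots>y_{11}.$$
Write $\lm f$ for the leading monomial of $f\neq0$. Monomials are multiplied by adding exponents. In the last relation of (\ref{frt}), the term $z_{il}z_{kj}$ is smaller than $z_{ij}z_{kl}$. Hence $\lm(fg)=\lm f\cdot\lm g$, and $\cF$ is a domain. The leading monomial of a minor of $x$ or of $y$ is its diagonal.

\section{The Kashiwara--Vergne list for arbitrary $q$}

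\subsection{Patterns}
For dominant $\nu,\mu\in{\mathbb Z}^r$ write $\nu\prec\mu$ if $\mu_1\geq\nu_1\geq\mu_2\geq\dots\geq\mu_r\geq\nu_r$. A {\em pattern} $\pi$ of level $r$ for $\xi$ is a chain
$$0=\nu^0\prec\nu^1\prec\dots\prec\nu^m=\mu^n\succ\mu^{n-1}\succ\dots\succ\mu^0=\xi.$$
Its monomial is $\operatorname{mon}\pi=x^Py^Q$, where $P_{is}=\nu_s^i-\nu_s^{i-1}$ and $Q_{sj}=\mu_s^j-\mu_s^{j-1}$. The monomial determines the pattern. The weight of $\pi$ is the $\bU$-weight of its monomial.

Let $\cF^{\leq N}$ be the largest $\bU_r$-submodule of $\cF$ all of whose weights $\eta$ satisfy $|\eta|^2=\sum\eta_s^2\leq N$. It is stable under $\bU$, and these submodules exhaust $\cF$.

\begin{Prop}\label{filt}
As bimodules, $\cF^{\leq N}/\cF^{\leq N-1}\simeq\bigoplus_{|\xi|^2=N}\Theta(\xi)\otimes\nabla(\xi)$, summed over dominant $\xi$. The dimension of a weight space of $\Theta(\xi)$ is the number of patterns for $\xi$ of that weight. The statements about $\bU_r$ hold also for $X$ and $Y$ alone, with $n=0$ and $m=0$ respectively.
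\end{Prop}

\begin{proof}
By (\ref{tens}), each $\bU$-weight space of $\cF$ is a tensor product of modules $\nabla(c_i\epsilon_1)$ and $\nabla(-c'_j\epsilon_r)$. By (G1) it has a good filtration. By Pieri's rule, the multiplicity of $\nabla(\xi)$ is the stated number of patterns.

If $\xi>\eta$ are dominant, then $|\xi|^2>|\eta|^2$. So by (G2) we can rearrange the good filtration so that the norms increase, and the factors of equal norm then form a direct sum. Again by (G2), the part with norms $\leq N$ is the part lying in $\cF^{\leq N}$. Hence the $N$th layer is $\bigoplus_{|\xi|^2=N}H_\xi\otimes\nabla(\xi)$, where $H_\xi$ is the $\xi$-weight space of $\cF^{\leq N}$. This isomorphism is natural, so it is $\bU$-linear. The elements of $H_\xi$ are highest weight vectors, since adding a multiple of a positive root to $\xi$ increases the norm. Conversely, $\Theta(\xi)\subseteq\cF^{\leq N}$ by (G2). Thus $H_\xi=\Theta(\xi)$.
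\end{proof}

For $h\geq1$, let $c_h^+(\mu)$ count the entries of $\mu$ that are $\geq h$, and let $c_h^-(\mu)$ count those that are $\leq-h$. Then
\begin{equation}\label{inter}
\nu\prec\mu\iff c_h^+(\mu)-c_h^+(\nu),\ c_h^-(\nu)-c_h^-(\mu)\in\{0,1\}\text{ for all }h\geq1.
\end{equation}
We attach to a pattern the sets
\begin{gather*}
I_h=\{i\mid c_h^+(\nu^i)>c_h^+(\nu^{i-1})\},\qquad J_h=\{j\mid c_h^+(\mu^j)>c_h^+(\mu^{j-1})\},\\
H_h=\{j\mid c_h^-(\mu^{j-1})>c_h^-(\mu^j)\}.
\end{gather*}
If $\alpha'_h,\beta'_h$ are the column lengths of the partitions in (\ref{xi}), then $|I_h|=\alpha'_h+|J_h|\leq r$ and $|H_h|=\beta'_h$. In particular, patterns can exist only for $\xi\in\Sigma$. Define the {\em flag minors}
$$x_I=[I\,|\,1,\dots,|I|]_x,\qquad y_H=[r-|H|+1,\dots,r\,|\,H]_y.$$
An integer is the number of $h\geq1$ which it is $\geq$, minus the number of $h\geq1$ for which it is $\leq-h$. Applying this to each entry of the pattern gives
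\begin{equation}\label{mon}
\operatorname{mon}\pi=\prod_{h\geq1}\lm x_{I_h}\cdot\lm\,[\alpha'_h+1,\dots,|I_h|\,|\,J_h]_y\cdot\lm y_{H_h}.
\end{equation}

\subsection{The top pluri-harmonic elements}
Let $X_\alpha\subset X$ and $Y_\beta\subset Y$ be the spaces of $\bU_r$-highest weight vectors of weights $(\alpha_1,\alpha_2,\dots)$ and $(\dots,-\beta_2,-\beta_1)$.

\begin{Lem}\label{top}
$X_\alpha$ is spanned by products of flag minors of sizes $\alpha'_1,\alpha'_2,\dots$, taken in any prescribed order of the sizes. Its $\bU_m$-character is the Schur polynomial $s_\alpha$. The same holds for $Y_\beta$ and $\bU_n$.
\end{Lem}

\begin{proof}
Flag minors are highest weight vectors, and so are their products. By (\ref{mon}), each pattern with $n=0$ gives such a product, with leading monomial $\operatorname{mon}\pi$. By Proposition~\ref{filt} these products form a basis. The patterns with $n=0$ are the semistandard tableaux of shape $\alpha$. For $Y_\beta$ use $m=0$.
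\end{proof}

Thus $X_\alpha$ does not depend on the level, as long as the level is at least $a$. The same is true of $Y_\beta$, if we count the rows of $y$ from the bottom.

\begin{Def}
For $\xi\in\Sigma$ set $V(\xi)=X_\alpha\otimes Y_\beta\subseteq\Theta(\xi)$ and $M(\xi)=V(\xi)\otimes\cA$. Define the $\cA$-linear map
$$\Phi:M(\xi)\to\Theta(\xi),\qquad\Phi(f\otimes c)=f\,\delta(c).$$
\end{Def}

The map $\Phi$ is also $\bU_m\otimes\bU_n$-linear. For generic $q$, the $W_{ij}$ are the negative non-compact root vectors of \cite{J}, so that $M(\xi)$ is the generalized Verma module and $\Phi$ is its canonical map. We keep this name for all $q$. The space $M(\xi)$ depends only on $\alpha$ and $\beta$, whereas $\Phi$ depends on the level. We write $\Phi_\rho$ for the map at a level $\rho\geq a+b$.

\subsection{Products of minors}
Let $\cB=\cO(m,r+n)$ be the algebra of the matrix $(x\,|\,w)$. Multiplication identifies $X\otimes\cA$ with $\cB$. The subalgebra $\bU_r\subset\bU_{r+n}$ acts trivially on $\cA$. So $\cB_\alpha:=X_\alpha\cA$ is its space of highest weight vectors of weight $\alpha$, and $\cB_\alpha\cB_\gamma\subseteq\cB_{\alpha+\gamma}$. We identify $M(\xi)$ with $Y_\beta\otimes\cB_\alpha$. Then $\Phi(y\otimes p)=y\,\phi(p)$, where $\phi(xc)=x\,\delta(c)$ for $x\in X$, $c\in\cA$. We use this formula for all $\alpha,\beta$ with at most $r$ parts.

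For $0\leq e=|I|-|J|\leq r$, let $D(I;J)\in\cB_{(1^e)}$ be the minor of $(x\,|\,w)$ with rows $I$, the first $e$ columns of $x$, and the columns $J$ of $w$. By (\ref{lap}),
$$D(I;J)=\sum_{I=I'\sqcup I''}\eps(I',I'')\,x_{I'}[I''|J]_w,\qquad\phi(D(I;J))=\sum_{K\cap\un e=\emptyset}[I|\un e\cup K]_x[K|J]_y.$$
If $|I|\leq r$, the smallest $K$ gives the leading term:
\begin{equation}\label{lmD}
\lm\phi(D(I;J))=\lm x_I\cdot\lm\,[e+1,\dots,|I|\,|\,J]_y.
\end{equation}
The map $\phi$ is not multiplicative, but it is so up to a twist.

\begin{Lem}\label{mult}
Let $f\in Y_\beta\otimes\cB_\alpha$, $y'\in Y$ and $p'\in\cB_\gamma$. Let $y'$ act on the left of the first factor of $f$, and $p'$ on the right of the second. Then
$$\Phi(y'fp')=c\,y'\,\tau(\Phi(f))\,\phi(p'),$$
where $c$ is a power of $q$, and $\tau$ is the automorphism of $\cF$ that fixes $X$ and sends $y_{sj}$ to $q^{-\gamma_s}y_{sj}$. In particular, leading monomials multiply.
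\end{Lem}

\begin{proof}
Let $Z=\cO(r,r+n)$ be the algebra of a matrix $(z\,|\,y)$ with $z$ square. The rewriting rules (\ref{frt}) preserve the property of containing some $z_{st}$ with $s>t$. Hence the basis monomials with this property span an ideal, and the quotient $\bar Z$ has the remaining monomials as a basis. In $\bar Z$ the $z_{ss}$ commute with each other, and $z_{ss}y_{tj}=q^{\delta_{st}}y_{tj}z_{ss}$. Together with $Y$ they generate a skew polynomial ring over $Y$.

Matrix multiplication gives a homomorphism $\hat\delta:\cB\to X\otimes\bar Z$ extending $\delta$. Since $z$ is triangular in $\bar Z$, we have $\hat\delta(x_I)=x_I\,z_{11}\cdots z_{ee}$, where $e=|I|$. By Lemma~\ref{top}, therefore, $\hat\delta(p)=z^\alpha\phi(p)$ for $p\in\cB_\alpha$, with $z^\alpha=\prod z_{ss}^{\alpha_s}$. Comparing $\hat\delta(pp')$ with $\hat\delta(p)\hat\delta(p')$ gives $\phi(pp')=\tau(\phi(p))\phi(p')$. Finally, $\tau$ acts on $Y_\beta$ by a power of $q$.
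\end{proof}

\begin{Thm}\label{list}
For every $\Bbbk$ and $q$, the filtration $\cF^{\leq N}$ satisfies
$$\operatorname{gr}\cF\simeq\bigoplus_{\xi\in\Sigma}\Theta(\xi)\otimes\nabla(\xi).$$
For $\xi\in\Sigma$ the map $\Phi:M(\xi)\to\Theta(\xi)$ is surjective. The vectors
$$v_\pi=\Phi\big(y_{H_1}y_{H_2}\cdots\otimes D(I_1;J_1)D(I_2;J_2)\cdots\big),$$
where $\pi$ runs through the patterns for $\xi$, form a basis of $\Theta(\xi)$.
\end{Thm}

\begin{proof}
By (\ref{mon}), (\ref{lmD}) and Lemma~\ref{mult}, $\lm v_\pi=\operatorname{mon}\pi$. So the $v_\pi$ are linearly independent weight vectors. All claims now follow from Proposition~\ref{filt}.
\end{proof}

In particular, $V(\xi)$ is the part of $\Theta(\xi)$ of lowest degree, so it is killed by all $E_0^{(k)}$, $k\geq1$. The highest weight of $\Theta(\xi)$ is $({\mathbf c},{\mathbf c}')=(\alpha,\beta)$. Its value on the non-compact simple coroot is $-r-\alpha_1-\beta_1$, as in \cite{J}.

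\section{The missing ${\mathfrak k}$-types}

\subsection{Bordered minors}
Fix $\xi\in\Sigma$. Let $\bar\alpha,\bar\beta$ be $\alpha,\beta$ with the first column removed.

\begin{Def}\label{bord}
For $|I|=a+u$ and $|J|=b+u$, the {\em bordered minor} of order $u$ is
\begin{equation}\label{R}
R_u(I,J)=\sum\eps(I',I'')\eps(J',J'')\,x_{I'}y_{J'}\otimes[I''|J'']_w=\sum\eps(J',J'')\,y_{J'}\otimes D(I;J'').
\end{equation}
The sums are over $I=I'\sqcup I''$ and $J=J'\sqcup J''$ with $|I''|=|J''|=u$. Let $R_u$ be the span of these elements. Let $\cR_u\subset M(\xi)$ be the span of the products $xy\,R_u(I,J)$ with $x\in X_{\bar\alpha}$, $y\in Y_{\bar\beta}$.
\end{Def}

\begin{Lem}\label{Ru}
{\rm(a)} $\Phi(\cR_u)=0$ for $u\geq d$.

{\rm(b)} $R_uX_{\bar\alpha}=X_{\bar\alpha}R_u$, the products being taken in the factor $\cB$.

{\rm(c)} As a $\bU_m\otimes\bU_n$-module, $\cR_u\simeq X_{\alpha\cup1^u}\otimes Y_{\beta\cup1^u}$, where $\cup1^u$ appends $u$ parts equal to $1$. In particular, $\cR_u\neq0$ if and only if $u\leq\min\{m-a,n-b\}$.
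\end{Lem}

\begin{proof}
Let $G$ be the set of the last $b$ rows of $y$ at level $\rho$. By (\ref{lap}),
\begin{equation}\label{PhiR}
\Phi_\rho(R_u(I,J))=(-q)^{ub}\sum_K[I|\un a\cup K]_x\,[K\cup G|J]_y,
\end{equation}
summed over the $u$-subsets $K$ of $\{a+1,\dots,\rho-b\}$. For $\rho=r$ and $u\geq d$ there are none. This proves (a).

For fixed $J''$, the columns used in $D(I;J'')$ give an embedding $\cO(m,a+u)\to\cB$. It is the identity on $X_{\bar\alpha}$ and sends $x_I$ to $D(I;J'')$. In $\cO(m,a+u)$, Lemma~\ref{top} shows that the products $x\,x_I$ and the products $x_I\,x$, for $x\in X_{\bar\alpha}$, both span $X_{\alpha\cup1^u}$. The linear relations among these products do not depend on $J''$. This proves (b).

It also shows that $xy\,R_u(I,J)$ depends on $(x,I)$ only through $x\,x_I$. In the same way it depends on $(y,J)$ only through $y\,y_J$; here one uses the matrix with $w$ placed above $y$, and (\ref{lap}). So $\cR_u$ is a quotient of $X_{\alpha\cup1^u}\otimes Y_{\beta\cup1^u}$. By (\ref{PhiR}), the map $\Phi_{a+b+u}$ sends $xy\,R_u(I,J)$ to $(-q)^{ub}x\,x_I\,y\,y_J$. This proves (c).
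\end{proof}

Thus $\cR_d$ is the missing ${\mathfrak k}$-type of \cite[\S4]{J}. Recall that $k$ is critical if $d\leq k\leq d+\min\{a,b\}$ and $\qb ku=0$ for all $d\leq u<k$.

\begin{Thm}\label{pres}
For every $\Bbbk$ and $q$,
$$\Theta(\xi)\simeq M(\xi)\Big/\sum_{k\ \mathrm{critical}}\cR_k\cA .$$
\end{Thm}

A critical $k>d$ satisfies $[k]=0$, so it is a multiple of $\ell$. Hence for $\ell=\infty$ only $d$ is critical. If $\Bbbk$ has characteristic $0$ and $\ell$ divides $k$, then $\qb k\ell\neq0$. So in characteristic $0$ there is at most one further critical order, the first multiple of $\ell$ above $d$. The proof of the theorem occupies the next two subsections.

\subsection{Two columns}
The lemma below is a version of the straightening law for two columns, cf.\ \cite{ABW,HH}. We prove the precise form that we need.

Let $\Lambda$ have the basis $e_S$, $S\subseteq\un n$. Put $e_Se_T=\eps(S,T)e_{S\cup T}$ if $S,T$ are disjoint, and $e_Se_T=0$ otherwise. Grade $\Lambda$ by $|S|$. Define
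$$\Gamma_u:\Lambda^{b+u}\otimes\Lambda^{k-u}\to\Lambda^b\otimes\Lambda^k,\qquad e_S\otimes e_T\mapsto\sum_{S=S'\sqcup S'',\ |S''|=u}\eps(S',S'')\,e_{S'}\otimes e_{S''}e_T,$$
with $\Gamma_{-1}=0$. Set $N_d(b,k)=\sum_{u=d}^{d+b}\operatorname{Im}\Gamma_u$.

Write $e_H\otimes e_J$ as a word of length $n$. Its $j$th letter is $\up$, $\dn$, $\bullet$ or $\circ$, according as $j$ lies in $H$ only, in $J$ only, in both, or in neither. The maps $\Gamma_u$ do not move the letters $\bullet$ and $\circ$. Among words having these two letters in the same positions, the {\em higher} of two words is the one with $\up$ at the last position where they differ.

\begin{Lem}\label{two}
Let $b,k,d\geq0$ be arbitrary.

{\rm(a)} If $k-b\geq d$, then $N_d(b,k)=\Lambda^b\otimes\Lambda^k$.

{\rm(b)} Suppose that some initial segment of a word $v\in\Lambda^b\otimes\Lambda^k$ has at least $d$ more $\dn$'s than $\up$'s. Then $N_d(b,k)$ contains an element of the form $v$ plus lower words.
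\end{Lem}

\begin{proof}
Let $z$ be a combination of words of length $n-1$, of degree $k'$ in the second factor. From the definition,
\begin{equation}\label{rec}
\begin{gathered}
\Gamma_u(z\circ)=\Gamma_u(z)\circ,\qquad\Gamma_u(z\dn)=\Gamma_u(z)\dn,\qquad\Gamma_u(z\bullet)=(-q)^u\Gamma_u(z)\bullet,\\
\Gamma_u(z\up)=(-q)^u\Gamma_u(z)\up+(-q)^{k'}\Gamma_{u-1}(z)\dn.
\end{gathered}
\end{equation}
We use induction on $n$, for all $b,k,d$ at once. The cases $n=0$ and $d=0$ are trivial.

(a) For words ending in $\circ$ or $\bullet$ the claim follows at once from (\ref{rec}) and induction. For a word $z\up$, induction gives $z\in N_{d+1}(b-1,k)$, say $z=\sum_{u=d+1}^{d+b}\Gamma_u(z_u)$. By (\ref{rec}), $\Gamma_u(z_u)\up$ is a combination of $\Gamma_u(z_u\up)$ and $\Gamma_{u-1}(z_u\dn)$. Both lie in $N_d(b,k)$. For a word $z\dn$, induction gives $z=\sum_{u=d-1}^{d+b-1}\Gamma_u(z_u)$. Then $\Gamma_u(z_u)\dn$ is a combination of $\Gamma_{u+1}(z_u\up)$ and words ending in $\up$, which we have just treated.

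(b) If the segment is the whole word, use (a). Otherwise let $v=v'*$, where $*$ is the last letter. By induction there is an element $g'=\sum_u\Gamma_u(z_u)$, with $d\leq u\leq d+b$, equal to $v'$ plus lower words. We may take the $z_u$ to have $\bullet$ and $\circ$ in the same positions as $v'$. By (\ref{rec}), a suitable combination of the $\Gamma_u(z_u*)$ equals $g'*$ if $*\neq\up$. If $*=\up$, it equals $g'\up$ plus words ending in $\dn$, and these are lower.
\end{proof}

For $|I|=a+k$ define $\psi_I(e_H\otimes e_J)=y_H\otimes D(I;J)$ on $\Lambda^b\otimes\Lambda^k$. The Laplace expansion in $\cB$ gives
\begin{equation}\label{psi}
\psi_I\Gamma_u(e_S\otimes e_T)=\sum_{I=I'\sqcup I''}\eps(I',I'')\,R_u(I',S)\,[I''|T]_w\ \in\ R_u\cA .
\end{equation}
In particular, $R_k(I,J)=\psi_I\Gamma_k(e_J\otimes1)$.

\subsection{Proof of Theorem~\ref{pres}}
Put $N=\sum_{u\geq d}\cR_u\cA$. By Lemma~\ref{Ru}, $N\subseteq\ker\Phi$.

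\smallskip

{\em Step 1: $N=\ker\Phi$.} We compare with the level $\rho=\max\{r,m+n\}$. Consider the patterns of level $\rho$ for the weight built from the same $\alpha,\beta$. Each $\mu^j$ has at most $m$ positive and at most $n$ negative entries. So by (\ref{inter}) the positive and negative parts of a pattern can be chosen independently. The generating function of these patterns by weight is therefore
$$\sum_\lambda s_\lambda({\mathbf t})\,s_{\lambda/\alpha}({\mathbf t}')\,s_\beta({\mathbf t}')=s_\alpha({\mathbf t})\,s_\beta({\mathbf t}')\prod_{i,j}(1-t_it'_j)^{-1},$$
by the skew Cauchy identity \cite[I.5, Example~26]{Mac}. This is the character of $M(\xi)$.

By (\ref{inter}), inserting zeros identifies the patterns of level $r$ with those of level $\rho$ in which each $\mu^j$ has at most $r$ non-zero entries. Call the other patterns {\em bad}. In view of Theorem~\ref{list}, it suffices to find, for each bad $\pi$, a weight vector $g_\pi\in N$ with $\lm\Phi_\rho(g_\pi)=\operatorname{mon}\pi$. For these vectors are then linearly independent, and no weight space of $M(\xi)/N$ is larger than that of $\Theta(\xi)$.

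The number of non-zero entries of $\mu^j$ is $a+|J_1\cap\un j|+b-|H_1\cap\un j|$. So if $\pi$ is bad, then $|J_1\cap\un j|-|H_1\cap\un j|\geq d$ for some $j$. By Lemma~\ref{two}(b) there is $g\in N_d(b,|J_1|)$ equal to $e_{H_1}\otimes e_{J_1}$ plus lower words. Set
$$g_\pi=y_{H_2}y_{H_3}\cdots\,\psi_{I_1}(g)\,D(I_2;J_2)D(I_3;J_3)\cdots.$$
By (\ref{psi}), $g_\pi$ lies in $\sum_{u\geq d}Y_{\bar\beta}R_u\cA\,\cB_{\bar\alpha}$. Since $\cA\,\cB_{\bar\alpha}\subseteq X_{\bar\alpha}\cA$, Lemma~\ref{Ru}(b) shows that $g_\pi\in N$.

By (\ref{lmD}), the leading monomial of $\Phi_\rho\psi_{I_1}(e_H\otimes e_J)$ is
$$\lm x_{I_1}\cdot\lm\,[a+1,\dots,|I_1|\,|\,J]_y\cdot\lm y_H.$$
As $|I_1|+b\leq\rho$, the rows of $y_H$ all lie below those of the middle factor. Take two comparable words, and let $j$ be the last position where they differ. Their monomials agree in the columns of $y$ after $j$. In column $j$, the word with $\up$ contributes a variable in a lower row of the matrix, and this variable is larger in the order of \S\ref{order}. So the higher word has the larger monomial. Hence $e_{H_1}\otimes e_{J_1}$ supplies the leading monomial of $\Phi_\rho\psi_{I_1}(g)$. Lemma~\ref{mult} and (\ref{mon}) now give $\lm\Phi_\rho(g_\pi)=\operatorname{mon}\pi$.

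\smallskip

{\em Step 2: The critical orders suffice.} Let $k>d$ be non-critical. It is enough to show that $R_k\subseteq\sum_{d\leq u<k}R_u\cA$. If $k>d+b$, this follows from Lemma~\ref{two}(a) and (\ref{psi}). The first expression in (\ref{R}) is symmetric under transposition of $w$, so it also follows if $k>d+a$. In the remaining case, $\qb ku\neq0$ for some $d\leq u<k$. We use the identity
\begin{equation}\label{gauss}
\sum_{Q=S\sqcup T,\ |S|=u}q^{2\inv(S,T)}=q^{u(k-u)}\qb ku\qquad(|Q|=k).
\end{equation}
For disjoint sets, $\eps(S'\cup S'',T)\eps(S',S'')\eps(S'',T)=\eps(S',S''\cup T)\,q^{2\inv(S'',T)}$. Therefore
$$\sum_{J=S\sqcup T,\ |T|=k-u}\eps(S,T)\,\Gamma_u(e_S\otimes e_T)=q^{u(k-u)}\qb ku\,\Gamma_k(e_J\otimes1).$$
Applying $\psi_I$ and (\ref{psi}) gives $R_k\subseteq R_u\cA$. \qed

\begin{Cor}
No ${\mathfrak k}$-types are missing, that is, $\Phi$ is bijective, if and only if $r\geq\min\{m+b,\ n+a\}$. This condition does not involve $q$.
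\end{Cor}

\begin{proof}
By Theorem~\ref{pres} and Lemma~\ref{Ru}(c), $\Phi$ is injective exactly when $d>\min\{m-a,n-b\}$.
\end{proof}

For $\xi=0$, the theorem says that $\ker\delta$ is generated by the quantum minors of size $r+1$. As $\cF$ is a domain, we recover the result of \cite{GL} that this ideal is completely prime.

\subsection{The further relations are needed}

\begin{Prop}\label{need}
Let $k=d+t$ be critical, with $t\geq1$ and $\cR_k\neq0$. Suppose that $t\leq\min\{a-\alpha'_2,\ b-\beta'_2\}$. Then
$$\cR_k\not\subseteq\sum_{u\geq d,\ u\neq k}\cR_u\cA.$$
\end{Prop}

The last hypothesis holds automatically when the entries of $\xi$ lie in $\{0,\pm1\}$.

\begin{proof}
By the grading of $\cA$, only the terms with $u<k$ matter. We construct a functional that kills these terms but not $\cR_k$.

Let $C=\{a-t+1,\dots,a+k\}$, and write $S^*=S+b-a$ for $S\subseteq C$. By Lemma~\ref{Ru}(c), $C\subseteq\un m$ and $C^*\subseteq\un n$. Let $\chi(w_{ij})=1$ if $i\in C$ and $j=i+b-a$, and $\chi(w_{ij})=0$ otherwise. This respects (\ref{frt}), so $\chi$ is a character of $\cA$. Moreover $\chi([I|J])=1$ if $I\subseteq C$ and $J=I^*$, and $\chi([I|J])=0$ otherwise.

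Put $x^\circ=\prod_{h\geq2}x_{\un{\alpha'_h}}$ and $y^\circ=\prod_{h\geq2}y_{\un{\beta'_h}}$. For $S\subseteq C$ with $|S|=t$, consider
$$f_S=x^\circ x_{\un{a-t}\cup S}\;y^\circ y_{\un{b-t}\cup S^*}\in V(\xi).$$
With the sizes in this order, $f_S$ is the only product of flag minors of its weight. Indeed, the row index $1$ must occur in every factor from $X$. The index $2$ must then occur in every such factor of size at least $2$, and so on up to $\alpha'_2\leq a-t$. This determines all factors from $X$ but the last, and hence also the last. The same argument applies to $Y$. By Lemma~\ref{top}, $f_S$ spans its weight space. Define a functional $\eta$ on $V(\xi)$ by $\eta(f_S)=1$ for all $S$, and $\eta=0$ on the other weight spaces.

Let $x,y$ be products of flag minors spanning $X_{\bar\alpha},Y_{\bar\beta}$. Then $\eta\otimes\chi$ vanishes on $xy\,R_u(I,J)$ unless $x=x^\circ$, $y=y^\circ$, $I=\un{a-t}\cup Q$ and $J=\un{b-t}\cup Q^*$, for some $Q\subseteq C$ with $|Q|=u+t$. In that case (\ref{gauss}) gives the value $q^{tu}\qb{u+t}{t}$.

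Write $u=d+s$ with $0\leq s\leq t$, so that $u+t=k+s$. By the $q$-Vandermonde identity, $\qb{k+s}{t}$ is the sum over $j$ of $\qb kj\qb s{t-j}$ times powers of $q$. Since $k$ is critical, $\qb kj=0$ for $1\leq j\leq t$. So the value is a unit times $\qb st$. It is zero for $u<k$ and non-zero for $u=k$. As $\chi$ is multiplicative, $\eta\otimes\chi$ kills $\cR_u\cA$ for $d\leq u<k$. It does not kill $\cR_k$, as we see by taking $Q=C$.
\end{proof}

\begin{Thm}\label{range}
The equality $\ker\Phi=\cR_d\cA$ holds for all $\xi\in\Sigma$ if and only if
$$\ell>\min\{r,\ m-1,\ n-1,\ m+n-r-2\}.$$
\end{Thm}

\begin{proof}
Suppose that the equality fails for some $\xi$. By Theorem~\ref{pres} there is a critical $k>d$ with $\cR_k\neq0$. Then $\ell\leq k$ and $a,b\geq1$, while $a+k\leq m$ and $b+k\leq n$. This gives $\ell\leq m-1$ and $\ell\leq n-1$. Further, $\ell\leq k\leq d+b=r+1-a\leq r$. Finally,
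$$m+n\geq a+b+2k=r+1+k+(k-d)\geq r+2+\ell.$$

Conversely, suppose that $\ell$ is at most the stated minimum. Then we can choose $1\leq a\leq m-\ell$ and $1\leq b\leq n-\ell$ with $a+b=r+2-\ell$. Take $\alpha=(1^a)$ and $\beta=(1^b)$. Then $d=\ell-1$, the order $k=\ell$ is critical, and $\cR_\ell\neq0$. Proposition~\ref{need} shows that $\ker\Phi\neq\cR_d\cA$.
\end{proof}

\begin{Rem}\label{open}
The last hypothesis of Proposition~\ref{need} cannot be dropped. Take $q=1$, $\operatorname{char}\Bbbk=3$, $m=n=4$ and $\xi=(2,0,-1)$. Then $d=2$, the order $3$ is critical, and $\cR_3\neq0$. Let $J=\un 4$, and regard $R_3(I,J)$ as an alternating function $\Omega(i_1,\dots,i_4)$ of the row indices. Its terms containing $x_{i_1}$ have a sum $x_{i_1}\omega(i_2,i_3,i_4)$. By the transpose of (\ref{psi}), the sum of the other terms lies in $R_2\cA$. So modulo $\cR_2\cA$, the element $x_{i_0}\Omega(i_1,\dots,i_4)$ is symmetric in $i_0,i_1$ and alternating in $i_1,i_2$. As $2\neq0$, it vanishes. Thus $\cR_3\subseteq\cR_2\cA$. We leave open which critical families are redundant for a given weight outside the scope of Proposition~\ref{need}.
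\end{Rem}

\section{The full decomposition and its range}

For real $q$, unitarity refers to the involution which fixes the $K$'s and satisfies
\begin{equation}\label{star}
E_0^*=-qF_0K_0,\qquad E_\gamma^*=q^{-1}F_\gamma K_\gamma\quad(\gamma\text{ compact}).
\end{equation}
For $q>0$ this is the usual real form ${\mathcal U}_q(u(m,n))$, up to a positive rescaling of the generators.

\begin{Thm}\label{full}
{\rm(a)} If $\ell=\infty$ or $r=1$, then $\cF\simeq\bigoplus_{\xi\in\Sigma}\Theta(\xi)\otimes\nabla(\xi)$ as bimodules. In all other cases the two sides are non-isomorphic already as $\bU$-modules.

{\rm(b)} If $\ell=\infty$, every $\Theta(\xi)$, $\xi\in\Sigma$, is an irreducible highest weight module. If $\ell<\infty$, none of them is irreducible.

{\rm(c)} If $\Bbbk={\mathbb C}$ and $q$ is real, every $\Theta(\xi)$ is unitarizable.
\end{Thm}

\begin{proof}
(a) If $\ell=\infty$ or $r=1$, then $\cF$ is completely reducible under $\bU_r$, and the claim follows.

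Let $\ell<\infty$ and $r\geq2$. Choose $c\geq1$ with $[c-1+r]=0$. Consider the weight ${\mathbf c}=(c,0,\dots,0)$, ${\mathbf c}'=(1,0,\dots,0)$. By Proposition~\ref{filt} it occurs in exactly two modules of the list, once in each. In $\Theta(c,0,\dots,0,-1)$ it is the highest weight, so it is killed by $E_0$. In $\Theta(c-1,0,\dots,0)$ its weight space is spanned by $F_0x_{11}^{c-1}$, and
$$E_0F_0x_{11}^{c-1}=-[c-1+r]\,x_{11}^{c-1}=0.$$
So $E_0$ vanishes on this weight space of the direct sum. It does not vanish on the corresponding weight space of $\cF$, since $E_0(x_{12}^{c-1}x_{11}y_{11})\neq0$.

(c) At level one, declare the basis orthogonal. Give a basis vector the square length
$$\prod_cq^{c(c-1)/2}[c]!=\prod_c\ \prod_{k=1}^c(1+q^2+\dots+q^{2k-2}),$$
where $c$ runs through its $m+n$ occupation numbers. Substitution shows that the adjoints are given by (\ref{star}). Since $\Delta(FK)=FK\otimes1+K\otimes FK$, the same holds for the product form on $\cF$. For real $q$ the corresponding Hermitian form is positive definite. Over any field with $\ell=\infty$, we obtain a non-degenerate symmetric bilinear form satisfying (\ref{star}).

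(b) Let $\ell=\infty$. By Lemma~\ref{top} and (G3), $V(\xi)$ is irreducible under $\bU_m\otimes\bU_n$. By Theorem~\ref{list} and Proposition~\ref{model}, the $F$'s generate $\Theta(\xi)$ from one highest weight vector. A proper submodule $N$ therefore lies in $\sum_\gamma F_\gamma\Theta(\xi)$. So $N$ is orthogonal to every vector of $\cF$ that is killed by all the $E$'s. By (a), such vectors generate $\cF$. Since $N$ is a submodule, it lies in the radical of the form, and $N=0$.

Let $\ell<\infty$, and let $f\neq0$ be a vector of weight $(\alpha,\beta)$ in $V(\xi)$. Then $F_0^\ell f\neq0$, because $\cF$ is a domain. The compact $E_\gamma^{(k)}$ commute with $F_0$ and kill $f$. For $1\leq k\leq\ell$, the usual commutation formula shows that $E_0^{(k)}F_0^\ell f$ is a multiple of
$$[\ell][\ell-1]\cdots[\ell-k+1]\,F_0^{\ell-k}f=0.$$
For $k>\ell$ it vanishes by degree. Thus $F_0^\ell f$ is a highest weight vector. The same commutation formulas move all $E^{(k)}$ to the right in any product of generators of $\bU$, and they involve only ordinary powers of $F_0$. So the submodule generated by $F_0^\ell f$ has no part of lower degree than $F_0^\ell f$. It does not contain $f$, and hence it is proper.
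\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} K. Akin, D. Buchsbaum, J. Weyman, {\em Schur functors and Schur complexes}, Adv. Math. 44 (1982).

\bibitem{APW} H. H. Andersen, P. Polo, K. Wen, {\em Representations of quantum algebras}, Invent. Math. 104 (1991).

\bibitem{BK} J. Bae, J.-H. Kwon, {\em $q$-deformed Howe duality for orthosymplectic Lie superalgebras}, arXiv:2506.05959.

\bibitem{DES} M. Davidson, T. Enright, R. Stanke, {\em Differential operators and highest weight representations}, Mem. Amer. Math. Soc. 94 (1991), no. 455.

\bibitem{DP} C. De Concini, C. Procesi, {\em A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).

\bibitem{Do} S. Donkin, {\em The $q$-Schur Algebra}, London Math. Soc. Lecture Note Ser. 253, 1998.

\bibitem{EJ} T. Enright, A. Joseph, {\em An intrinsic analysis of unitarizable highest weight modules}, Math. Ann. 288 (1990).

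\bibitem{EH} W. Q. Erickson, M. Hunziker, {\em Stanley decompositions of modules of covariants}, arXiv:2312.16749.

\bibitem{Ga} D. Gaitsgory, {\em A conjectural extension of the Kazhdan--Lusztig equivalence}, Publ. RIMS 57 (2021).

\bibitem{GL} K. R. Goodearl, T. H. Lenagan, {\em Quantum determinantal ideals}, Duke Math. J. 103 (2000).

\bibitem{GLR} K. R. Goodearl, T. H. Lenagan, L. Rigal, {\em The first fundamental theorem of coinvariant theory for the quantum general linear group}, Publ. RIMS 36 (2000).

\bibitem{Has} M. Hashimoto, {\em Determinantal ideals without minimal free resolutions}, Nagoya Math. J. 118 (1990).

\bibitem{HH} M. Hashimoto, T. Hayashi, {\em Quantum multilinear algebra}, T\^ohoku Math. J. 44 (1992).

\bibitem{Hay} T. Hayashi, {\em $q$-analogues of Clifford and Weyl algebras -- spinor and oscillator representations of quantum enveloping algebras}, Comm. Math. Phys. 127 (1990).

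\bibitem{HLW} R. Howe, S. T. Lee, Y. Wang, {\em Weight vectors and highest weight vectors in unitary highest weight modules}, Amer. J. Math., preprint version.

\bibitem{Jac} S. G. Jackson, {\em Standard monomial theory for reductive dual pairs}, Ph.D. thesis, Yale University, 2003.

\bibitem{J} H. P. Jakobsen, {\em Determinantal ideals and the canonical commutation relations. Classically or quantized}, arXiv:2111.03378.

\bibitem{Kan} M. Kaneda, {\em Based modules and good filtrations in algebraic groups}, Hiroshima Math. J. 28 (1998).

\bibitem{KV} M. Kashiwara, M. Vergne, {\em On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. 44 (1978).

\bibitem{KL} J.-H. Kwon, S.-M. Lee, {\em Affinization of $q$-oscillator representations of $U_q(\mathfrak{gl}_n)$}, arXiv:2203.12862.

\bibitem{LTV} I. Losev, A. Tsymbaliuk, T. Vu, {\em On De Concini--Kac forms of quantum groups}, arXiv:2601.06696.

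\bibitem{Lu} G. Lusztig, {\em Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{Mac} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford, 1995.

\bibitem{NYM} M. Noumi, H. Yamada, K. Mimachi, {\em Finite dimensional representations of the quantum group $GL_q(n;{\mathbb C})$ and the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$}, Japan. J. Math. 19 (1993).

\bibitem{PW} B. Parshall, J.-P. Wang, {\em Quantum linear groups}, Mem. Amer. Math. Soc. 89 (1991), no. 439.

\bibitem{Sh} D. A. Shmel'kin, {\em First fundamental theorem of invariant theory for covariants of classical groups}, arXiv:math/0006110.

\end{thebibliography}

\end{document}
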